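\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Short proofs of maximum rank theorems]
{Short proofs of the maximum rank theorems for the Monge-Amp\`ere and Donaldson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the theorems of Guan and Phong on the spatial Hessian of solutions of the real Monge-Amp\`ere equation and the Donaldson equation in $n+1$ dimensions, $n\leq 2$. For the Donaldson equation, the sharp lower bound and the constant rank property are both obtained for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

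Convexity of a solution of an elliptic equation is usually established in one of two ways. One may compare its values at several points, as did Korevaar \cite{K} and Alvarez-Lasry-Lions \cite{ALL}. Or one may prove that its Hessian has constant rank and then deform the problem, as did Caffarelli-Friedman \cite{CF} and, for fully nonlinear equations, Bian-Guan \cite{BG1,BG2}. Guan and Phong \cite{GP1} used the second method to obtain convexity estimates which survive when the equation degenerates. The purpose of this paper is to give elementary proofs of their theorems.

\smallskip
Let $X^n=(\R/{\bf Z})^n$ and $T=(0,1)$, with variables $x$ and $t$, and let $\e>0$ be a constant. The equations considered on $X^n\times T$ are the Monge-Amp\`ere equation
\begin{equation}\label{MA}
\det(D^2_{x,t}u+I_{n+1})=\e,\qquad D^2_{x,t}u+I_{n+1}\geq 0,
\end{equation}
and the Donaldson equation \cite{D}
\begin{equation}\label{Don}
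u_{tt}(n+\Delta u)-|\n u_t|^2=\e,\qquad n+\Delta u\geq 0.
\end{equation}
The operators $\n$ and $\Delta$ act in $x$ only. As in \cite{GP1}, $I_n$ is the $n\times n$ identity matrix and $I_{n+1}$ stands for ${\rm diag}(I_n,0)$. The Dirichlet data $u^0=u(\cdot,0)$ and $u^1=u(\cdot,1)$ are smooth, and for some $\lambda>0$ they satisfy
\begin{equation}\label{data}
D_x^2u^0+I_n\geq\lambda I_n,\qquad D_x^2u^1+I_n\geq\lambda I_n.
\end{equation}

\smallskip
At $\e=0$, the first equation is a real model for geodesics of K\"ahler potentials, and the second describes geodesics of volume forms. For $\e>0$, smooth solutions are provided by \cite{CNS,Gb} and \cite{CH,He}. Throughout, a solution means a smooth one, up to $t=0$ and $t=1$ when there are Dirichlet data. The problem is whether the bound (\ref{data}) persists for $0<t<1$, however small $\e$ may be.

\begin{theorem}\label{thMA}
Let $n\leq 2$. If $u$ solves (\ref{MA}) on $X^n\times T$ and its Dirichlet data satisfy (\ref{data}), then $D_x^2u+I_n\geq\lambda I_n$ on $X^n\times T$.
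\end{theorem}

\begin{theorem}\label{thD}
Let $n$ be arbitrary. If $u$ solves (\ref{Don}) on $X^n\times T$ and its Dirichlet data satisfy (\ref{data}), then $D_x^2u+I_n\geq\lambda I_n$ on $X^n\times T$.
\end{theorem}

The computation behind Theorem \ref{thD} also has a local consequence.

\begin{theorem}\label{thCR}
Let $n$ be arbitrary, let $\Omega\subset\R^n$ be a connected open set, and let $u$ solve (\ref{Don}) on $\Omega\times(0,\delta)$. If $D_x^2u+I_n\geq\mu I_n$ for a constant $\mu\geq 0$, then $D_x^2u+I_n-\mu I_n$ has constant rank on $\Omega\times(0,\delta)$.
\end{theorem}

These statements contain all four theorems of \cite{GP1}. There one finds Theorem \ref{thMA}, Theorem \ref{thD} for $n\leq 2$, Theorem \ref{thCR} for $n\leq 3$ and $\mu=0$, and the weaker conclusion $D_x^2u+I_n>0$ in Theorem \ref{thD} for $n\leq 3$. Guan and Phong asked whether the hypothesis $n\leq 2$ can be removed. Theorem \ref{thD} answers this for the Donaldson equation. We make no claim about the Monge-Amp\`ere equation when $n\geq 3$.

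\smallskip
The proofs in \cite{GP1} use symmetric functions of the eigenvalues of the spatial Hessian, and analyze the third order terms according to the multiplicity of the lowest eigenvalue. For (\ref{Don}) they also use the auxiliary quotient of \cite{BG1} and a continuity argument resting on the existence theorem of \cite{He}. None of this is needed here. For Theorem \ref{thMA}, we observe that a Schur complement of the spatial Hessian solves a linear elliptic equation with no zeroth order term. For Theorem \ref{thD}, we complete a square in the equation and apply the second derivative test to a second difference of $u$. The equation is never differentiated. Theorem \ref{thCR} follows on letting the step of the difference tend to zero.

\smallskip
The closest earlier simplification known to us is \cite[Lemma 1]{GP2}, a short proof for $n=1$, where the two equations coincide. Our computation for (\ref{MA}) extends that one, and our Schur complement is the reciprocal of a second derivative of the partial Legendre transform of $u+\frac12|x|^2$, a transform studied in the same paper. Hu \cite{Hu} proved that convexity is preserved by the homogeneous complex Monge-Amp\`ere equation on flat tori of any dimension, using a regularization which differs from (\ref{MA}) when $n>1$. A Schur complement serves as a test function for the complex equation in \cite{CHS}. Shorter proofs of constant rank theorems under general structure conditions are given in \cite{SW,BIS}.

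Several ideas in our treatment of (\ref{Don}) are classical. The second difference is the concavity function of \cite{K}. Averaging the optimal parameters at two points is the usual way to prove convexity of the value function in a control problem with linear dynamics \cite{FS}. Treating the direction of differentiation as an extra variable is a device of Krylov \cite{Kr}. The maximum principle used for Theorem \ref{thCR} is Bony's \cite{Bo}, and its use on the total space of a bundle follows Brendle-Schoen \cite{BS}. What we add is the remark that Lagrange's identity puts the Donaldson equation in a form to which these ideas apply.

\smallskip
The linear maximum principles are recalled in \S 2. The two computations are Propositions \ref{propMA} and \ref{propD}, in \S 3 and \S 4, and the theorems are deduced from them in \S 5.

\section{The general set-up}

We regard functions on $X^n$ as periodic functions on $\R^n$, and work with
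\begin{equation}
w(x,t)=u(x,t)+\tfrac12|x|^2 .
\end{equation}
Then $D_x^2w=D_x^2u+I_n$, and the two equations become
\begin{align}
\det D^2_{x,t}w&=\e, & D^2_{x,t}w&>0,\label{MAw}\\
w_{tt}\,\Delta w-|\n w_t|^2&=\e, & \Delta w&>0.\label{Dw}
\end{align}
The inequalities are strict because $\e>0$. The symbols $Df$ and $D^2f$ denote the gradient and Hessian of $f$ in all of its variables.

\smallskip
Theorem \ref{thMA} uses Hopf's strong maximum principle \cite[Theorem 3.5]{GT}: if $A^{\alpha\beta}g_{\alpha\beta}=B\cdot Dg$ on a connected open set, with $A$, $B$ continuous and $A$ positive definite, and if $g\in C^2$ attains its minimum, then $g$ is constant.

\smallskip
For the other two theorems we use operators of the form
\begin{equation}\label{cL}
\cL f=\sum_{k=0}^N D^2f(Y_k,Y_k),
\end{equation}
where $Y_0,\dots,Y_N$ are smooth vector fields on an open set $U\subset\R^d$. Note that the $Y_k$ are not differentiated in (\ref{cL}). Theorem \ref{thD} requires only the fact that $\cL f\geq 0$ at an interior minimum of $f$. The next lemma is needed for Theorem \ref{thCR} alone. It is due to Bony \cite{Bo}, whose argument we recall.

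\begin{lemma}\label{Bony}
Let $f\in C^2(U)$ satisfy $f\geq 0$ and $\cL f\leq 0$. If an integral curve of one of the $Y_k$ meets $Z=\{f=0\}$, then it lies in $Z$.
\end{lemma}

\noindent{\it Proof}: We first show that if $q$ is a point of $Z$ nearest to a point $p$, then
\begin{equation}\label{tangent}
Y_k(q)\cdot(p-q)=0\qquad\text{for all }k.
\end{equation}
Suppose not. Put $z_0=\frac12(p+q)$ and $\psi(z)=e^{-M|z-z_0|^2}-e^{-M|q-z_0|^2}$. For large $M$ we have $\cL\psi>0$ at $q$, hence on a small closed ball $K\subset U$ centered at $q$. The closed ball $\{\psi\geq 0\}$ meets $Z$ only at $q$, so $f-\eta\psi>0$ on $\p K$ for small $\eta>0$. Since $f-\eta\psi$ vanishes at $q$, it has an interior minimum in $K$. This contradicts $\cL(f-\eta\psi)<0$.

Now let $\gamma'=Y_k(\gamma)$ and $\gamma(r_0)\in Z$. For $r$ near $r_0$, the function $h(r)={\rm dist}(\gamma(r),Z)^2$ is Lipschitz, and the distance is attained at some $q\in Z$ near $\gamma(r_0)$. Wherever $h$ is differentiable, (\ref{tangent}) gives
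\[
h'=2(\gamma-q)\cdot Y_k(\gamma)=2(\gamma-q)\cdot\big(Y_k(\gamma)-Y_k(q)\big).
\]
Thus $|h'|\leq Ch$, and $h=0$ near $r_0$. So $\gamma^{-1}(Z)$ is open as well as closed. Q.E.D.

\section{The Monge-Amp\`ere equation}

In this section $n=2$ and $x_3=t$. Greek indices run from $1$ to $3$, and $(w^{\alpha\beta})$ is the inverse of $D^2w$.

\begin{proposition}\label{propMA}
Let $w$ solve (\ref{MAw}) on an open subset of $\R^3$, and set
\begin{equation}\label{g}
g=w_{11}-\frac{w_{12}^2}{w_{22}}=\min_{r\in\R}D^2w(e_1+re_2,\,e_1+re_2).
\end{equation}
Then $w^{\alpha\beta}g_{\alpha\beta}=B\cdot Dg$ for a smooth vector field $B$.
\end{proposition}

\noindent{\it Proof}: Fix a point $p$. Apply the Gram-Schmidt process for the inner product $D^2w(p)$ to $e_2,e_1,e_3$, in this order, and call the result $f_2,f_1,f_3$. For the rest of the proof, subscripts denote derivatives along the constant vectors $f_\alpha$. In the corresponding linear coordinates, the Hessian of $w$ still has constant determinant, and it is the identity at $p$. Since $e_1+\R e_2=\sqrt{g(p)}\,(f_1+\R f_2)$, the second expression in (\ref{g}) shows that
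\[
g=g(p)\,G,\qquad G=w_{11}-\frac{w_{12}^2}{w_{22}}.
\]
Differentiating the logarithm of the determinant once and twice along $f_1$, we find at $p$
\[
w_{111}+w_{122}+w_{133}=0,\qquad
\sum_\alpha w_{11\alpha\alpha}=\sum_{\alpha,\beta}w_{1\alpha\beta}^2 .
\]
At $p$ we also have $w_{12}=0$ and $w_{22}=1$. Hence $G_\alpha=w_{11\alpha}$ there, and
\begin{align*}
\sum_\alpha G_{\alpha\alpha}
&=\sum_{\alpha,\beta}w_{1\alpha\beta}^2-2\sum_\alpha w_{12\alpha}^2\\
&=2w_{113}^2+w_{111}^2+w_{133}^2-w_{122}^2
=2w_{113}\,G_3-2w_{133}\,G_1 ,
\end{align*}
where the last step uses $w_{122}^2=(w_{111}+w_{133})^2$. Multiplied by $g(p)$, this is the asserted equation at $p$, with $B(p)=2w_{113}f_3-2w_{133}f_1$. The frame depends smoothly on $p$, and therefore so does $B$. Q.E.D.

\section{The Donaldson equation}

Now let $n$ be arbitrary, and let $w$ solve (\ref{Dw}) on $\Omega\times(0,\delta)$.

\subsection{Completing the square}

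For $c=(c_0,c_1,\dots,c_n)=(c_0,c')\in\R^{1+n}$, consider the constant coefficient operator
\[
L_c=\p_t^2+2\,c'\cdot\n\p_t+|c|^2\Delta .
\]
Define a function $a$ with values in $\R^{1+n}$ by
\begin{equation}
a=\frac{(\sqrt\e,\,-\n w_t)}{\Delta w}.
\end{equation}
The equation (\ref{Dw}) says that $w_{tt}=|a|^2\Delta w$. Expanding $|c-a|^2$, we obtain for every $c$
\begin{equation}\label{square}
L_cw=2\sqrt\e\,c_0+|c-a|^2\,\Delta w .
\end{equation}

\subsection{A sum of squares}

By Lagrange's identity,
\[
L_c=(\p_t+c'\cdot\n)^2+\sum_{j=1}^n(c_0\p_j)^2+\sum_{1\leq i<j\leq n}(c_i\p_j-c_j\p_i)^2 .
\]
Numbering the squares from $0$ to $N$ in the order shown, we write this as
\begin{equation}\label{Lagrange}
L_c=\sum_{k=0}^N\big(v_k(c)\cdot\n+\tau_k\p_t\big)^2 .
\end{equation}
What matters is that each $v_k(c)\in\R^n$ is {\it linear} in $c$, while the $\tau_k$ do not depend on $c$: we have $\tau_0=1$, and $\tau_k=0$ for $k\geq 1$.

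\subsection{The second difference}

Fix $\mu\geq 0$. For $s>0$, define the following functions of $(x,\xi,t)$, on the set where $x$ and $x\pm s\xi$ lie in $\Omega$:
\begin{gather}
\Phi_s=\frac{w(x+s\xi,t)+w(x-s\xi,t)-2w(x,t)}{s^2}-\mu|\xi|^2,\\
a^\pm=a(x\pm s\xi,t),\qquad m=\frac{a^++a^-}{2},\qquad b=\frac{a^+-a^-}{2s}.
\end{gather}
For $s=0$, use their limits
\begin{equation}\label{zero}
\Phi_0=D_x^2w(\xi,\xi)-\mu|\xi|^2,\qquad m=a,\qquad b=(\xi\cdot\n)a .
\end{equation}
Let $\cL_s$ be the operator (\ref{cL}) in the variables $(x,\xi,t)$ formed with the vector fields
\begin{equation}\label{Y}
Y_k=\big(v_k(m),\,v_k(b),\,\tau_k\big).
\end{equation}

\begin{proposition}\label{propD}
For every $s\geq 0$, we have $\cL_s\Phi_s\leq 0$.
\end{proposition}

\noindent{\it Proof}: Let $s>0$. Since $m\pm sb=a^\pm$ and $v_k$ is linear, the linear maps $(x,\xi,t)\mapsto(x\pm s\xi,t)$ send $Y_k$ to $(v_k(a^\pm),\tau_k)$. Therefore (\ref{Lagrange}) and (\ref{square}) give
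\begin{align*}
s^2\cL_s\big(\Phi_s+\mu|\xi|^2\big)
&=(L_{a^+}w)(x+s\xi,t)+(L_{a^-}w)(x-s\xi,t)-2(L_mw)(x,t)\\
&=2\sqrt\e\,(a_0^++a_0^--2m_0)-2\,|m-a(x,t)|^2\,\Delta w(x,t).
\end{align*}
The first term is zero and the second is nonpositive. As $\mu\,\cL_s|\xi|^2\geq 0$, the inequality follows. When $s\to 0$, the fields $Y_k$ converge, and $\Phi_s\to\Phi_0$ locally in $C^2$ by Taylor's formula. This gives the case $s=0$. Q.E.D.

\section{Proof of the main theorems}

\noindent{\it Proof of Theorem \ref{thMA}}: Let $n=2$. Let $e_1,e_2$ be any orthonormal basis of $\R^2$, and define $g$ by (\ref{g}) in the corresponding coordinates. Since $D^2w$ is periodic in $x$, so is $g$, and $g$ attains its minimum on $\R^2\times[0,1]$. By Proposition \ref{propMA} and Hopf's maximum principle, it does so at $t=0$ or $t=1$. There $g\geq\lambda$, by (\ref{data}) and $|e_1+re_2|\geq 1$. Hence
\[
D_x^2w(e_1,e_1)\geq g\geq\lambda
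\]
everywhere, and $e_1$ was an arbitrary unit vector. For $n=1$, apply this argument to $w(x_1,t)+\frac\lambda2x_2^2$, whose Hessian is periodic and has determinant $\lambda\e$. Q.E.D.

\medskip
\noindent{\it Proof of Theorem \ref{thD}}: Evaluating (\ref{data}) at a maximum of $u^0$ shows that $\lambda\leq 1$. Fix $0\leq\mu<\lambda$ and $\eta>0$, and consider on $\R^n\times\R^n\times[0,1]$ the function
\begin{align*}
\Psi&=\Phi_1+\eta\,t(1-t)\\
&=u(x+\xi,t)+u(x-\xi,t)-2u(x,t)+(1-\mu)|\xi|^2+\eta\,t(1-t).
\end{align*}
It is periodic in $x$ and tends uniformly to $+\infty$ as $|\xi|\to\infty$, so it attains its minimum. Proposition \ref{propD} and $\sum_k\tau_k^2=1$ give $\cL_1\Psi\leq-2\eta<0$ for $0<t<1$. The minimum is therefore at $t=0$ or $t=1$, where $\Psi\geq(\lambda-\mu)|\xi|^2\geq 0$ by (\ref{data}). Letting $\eta\to 0$ and $\mu\to\lambda$, we get
\[
w(x+\xi,t)+w(x-\xi,t)-2w(x,t)\geq\lambda|\xi|^2
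\]
for all $x,\xi,t$. Hence $D_x^2w\geq\lambda I_n$. Q.E.D.

\medskip
\noindent{\it Proof of Theorem \ref{thCR}}: Let $E(x,t)$ be the kernel of $D_x^2w(x,t)-\mu I_n$. By hypothesis $\Phi_0\geq 0$ on $\Omega\times\R^n\times(0,\delta)$, and $\Phi_0$ vanishes exactly when $\xi\in E(x,t)$. By Proposition \ref{propD} and Lemma \ref{Bony}, the condition $\xi\in E(x,t)$ is preserved in both directions along the integral curves of the fields (\ref{Y}) with $s=0$. By (\ref{zero}), these curves are the solutions of
\[
\dot x=v_k(a),\qquad \dot t=\tau_k,\qquad \dot\xi=v_k\big((\xi\cdot\n)a\big).
\]
The first two equations do not involve $\xi$, and the third is linear in $\xi$. Along any integral curve of $V_k=v_k(a)\cdot\n+\tau_k\p_t$, solving the third equation thus gives linear isomorphisms between the spaces $E(x,t)$. So $\dim E$ is constant along such curves.

For $1\leq j\leq n$ we have $V_j=a_0\p_j$, with $a_0=\sqrt\e/\Delta w>0$. As $\Omega$ is connected, $\dim E$ depends only on $t$. Since $\dot t=1$ along $V_0$, it is also locally constant in $t$, and hence constant. Q.E.D.

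\end{document}
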